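\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\rhat}{\hat r}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\U}{\mathcal U}
\newcommand{\LL}{\mathcal L}
\newcommand{\St}{\mathcal S}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\sarrow}{\stackrel{s}{\longrightarrow}}
\DeclareMathOperator{\supp}{supp}

\title{Polynomial bounds for multicolour size-Ramsey numbers\\ of tight paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

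\begin{document}
\maketitle

\begin{abstract}
\noindent
Letzter, Pokrovskiy and Yepremyan proved that the $s$-colour size-Ramsey number of the $r$-uniform tight path on $n$ vertices is linear in $n$, with a constant that is at least of tower type in $s$. We show that the true dependence on $s$ is polynomial, with exponent between $(1+o(1))r\log r$ and $(1/2+o(1))r^2$. For $r=3$ the exponent lies between $4$ and $5$. Our lower bound exceeds the bound $\Omega(s^rn)$ of Bal, DeBiasio and Lo by a power of $s$ for every $r\ge3$. We also show that induced size-Ramsey numbers of tight paths are linear in $n$ and polynomial in $s$.
\end{abstract}

\section{Introduction}

Ramsey theory asks how large a structure has to be before each of its colourings contains a given monochromatic piece. For hypergraphs $G$ and $H$, the notation $G\sarrow H$ means that one cannot colour the edges of $G$ with $s$ colours without creating a monochromatic $H$. Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS} proposed measuring $G$ by its edges: the \emph{$s$-colour size-Ramsey number} $\rhat_s(H)$ is the least number of edges in a hypergraph $G$ with $G\sarrow H$.

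For paths in graphs this parameter is now well understood. Beck~\cite{Beck} showed that it is linear in the length of the path. The dependence on the number of colours took much longer to find. An upper bound of Krivelevich~\cite{Kri} and a recent lower bound of Beke, Li and Sahasrabudhe~\cite{BLS} together give, for large $n$,
\[
\rhat_s(P_n)=\Theta(s^2\log s\cdot n).
\]

The \emph{tight path} $P_n^{(r)}$ has vertices $1,\dots,n$, and its edges are the intervals of length $r$. Dudek, La Fleur, Mubayi and R\"odl~\cite{DLMR} asked whether Beck's theorem extends to tight paths. Han, Kohayakawa, Letzter, Mota and Parczyk~\cite{HKLMP} settled the case $r=3$, $s=2$, and Letzter, Pokrovskiy and Yepremyan~\cite{LPY21,LPY} proved that $\rhat_s(P_n^{(r)})$ is linear in $n$ for all fixed $r$ and $s$. Their argument iterates Ramsey's theorem a number of times that grows with $s$, so the constant it yields is at least of tower type. In the other direction, Bal, DeBiasio and Lo~\cite{BDL} showed that $\rhat_s(P_n^{(r)})=\Omega(s^rn)$.

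Our main result is an upper bound that is polynomial in $s$. Throughout the paper $r\ge3$ is fixed, implicit constants depend on $r$ only, and logarithms are natural.

\begin{theorem}\label{thm:upper}
Let $\alpha_r=\min\big\{(r-1)^2+1,\ \binom r2+3r^{4/3}\big\}$. There is $C=C(r)$ such that for all $s\ge2$ and $n\ge s^C$,
\[
\rhat_s\big(P_n^{(r)}\big)=O\big(s^{\alpha_r}(\log s)^C\,n\big).
\]
In fact, there is an $r$-uniform hypergraph with this many edges in which every set containing at least a $1/s$ proportion of the edges contains a copy of $P_n^{(r)}$.
\end{theorem}

The graph case and the bound in~\cite{BDL} might suggest that the correct exponent is $r$. This is false for every $r\ge3$, and the exponent is not even linear in $r$.

\begin{theorem}\label{thm:lower}
Let $\beta_r=\big\lceil r\big(\frac12+\frac13+\dots+\frac1r\big)\big\rceil$. For all $s\ge2$ and $n\ge4rs^{\beta_r}$,
\[
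\rhat_s\big(P_n^{(r)}\big)=\Omega\big(s^{\beta_r+1}n\big).
\]
\end{theorem}

Note that $\beta_r\ge r$ and $\beta_r=(1+o(1))r\log r$. For $r=3$ and large $n$ the two theorems give
\[
\Omega(s^4n)\le \rhat_s\big(P_n^{(3)}\big)\le s^{5+o(1)}n .
\]
Our bounds do not match for any $r\ge3$, and we discuss the gap in Section~\ref{sec:conc}.

The proof also finds induced paths. For graphs, linearity in the induced setting is due to Haxell, Kohayakawa and {\L}uczak~\cite{HKL}, and polynomial dependence on $s$ to Dragani\'c, Glock and Krivelevich~\cite{DGK}. We are not aware of an earlier linear bound for $r\ge3$.

\begin{theorem}\label{thm:induced}
For all $s\ge2$ and all sufficiently large $n$, there is an $r$-uniform hypergraph $G$ with $O(s^{2r^2}n)$ edges such that every $s$-colouring of $G$ has a monochromatic copy of $P_n^{(r)}$ which is an induced subhypergraph of $G$.
\end{theorem}

\section{Proof overview}

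We call an $r$-uniform hypergraph an \emph{$r$-graph} and identify it with its edge set, so $|H|$ counts edges. A \emph{face} of $H$ is a subset of an edge, and a \emph{ridge} is an edge with one vertex removed. We write $\partial H$ for the set of ridges and $\deg_H(\tau)$ for the number of edges containing $\tau$. For a set $T$ and an element $a$ we abbreviate $T\cup\{a\}$ and $T\setminus\{a\}$ to $T+a$ and $T-a$.

\begin{definition}[Cores]
A \emph{weighted $r$-graph} is an $r$-partite $r$-graph with parts $V_i$ and weights $\theta_i\ge1$, for $i\in\Z_r$. A ridge $R$ that misses $V_i$ has weight $\theta_R=\theta_i$. A \emph{$d$-core} is a non-empty subgraph $B$ with $\deg_B(R)\ge d\theta_R$ for all $R\in\partial B$.
\end{definition}

The upper bounds come from hypergraphs in which all cores are large.

\begin{definition}[Hosts]
A \emph{$(k,m)$-host} is a non-empty weighted $r$-graph $G$ such that
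\begin{enumerate}[label=\rm(H\arabic*)]
\item\label{H1} $\sum_{R\in\partial G}\theta_R\le 8r|G|/k$;
\item\label{H2} $|G|\le k^{4r^2}m$, and $G$ has maximum degree at most $k^{4r^2}$;
\item\label{H3} every $(\log^4k)$-core in $G$ has more than $m$ vertices in each part.
\end{enumerate}
\end{definition}

Think of $k$ as slightly larger than $s$. By \ref{H1} the most popular colour contains a core, and by \ref{H3} that core is large. The proof of Theorem~\ref{thm:upper} has two independent halves.

The first half constructs hosts with few edges. In place of the powers of expanders used in~\cite{LPY}, we start from a high-dimensional expander in which every ridge lies in $q$ edges and every vertex in $q^{\binom r2}$ edges. Its eigenvalues only control subgraphs of density at least $q^{-1/2}$, so a direct argument needs $q\approx s^2$. We improve on this in two ways. One is to add a few extra parts and then hide them from the colouring, which allows $q\approx s$. The other is to keep $q\approx s^2$ and delete most of the vertices at random, which is better for small $r$.

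The second half finds a long tight path in any dense subgraph of a host. We pass to a core on which the random tight walk expands. We then build the path greedily, guided by a potential that measures how likely the walk is to run into the vertices already used.

For the lower bound we give random labels to faces, in such a way that the faces of an edge often receive the same label. The edges on which this happens span no long tight path. If every labelling of this kind fails, a chain rule shows that some vertex has very large degree.

Section~\ref{sec:coset} describes the high-dimensional expanders, and Section~\ref{sec:hosts} turns them into hosts. Section~\ref{sec:walks} contains the lemmas about walks. We prove Theorems~\ref{thm:upper} and~\ref{thm:induced} in Section~\ref{sec:upper}, and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}.

\section{Coset hypergraphs}\label{sec:coset}

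The hypergraphs in this section are a variant of the coset complexes of Kaufman and Oppenheim~\cite{KO}, and are instances of the Kac--Moody--Steinberg construction in~\cite{GV}. We need control over their sizes and links, so we give the details.

Fix $N\ge3$ and a power of two $q\ge4N^2$. Let $\U$ be the group of upper unitriangular matrices $(a_{xy})_{x,y\in\Z}$ over $\F_q$ with $a_{x+N,y+N}=a_{xy}$. Let $\U_t$ be the normal subgroup in which $a_{xy}=0$ for $0<y-x<t$. It has index $q^{N(t-1)}$, and two matrices are congruent modulo $\U_t$ exactly when their entries with $y-x<t$ agree.

For $i\in\Z_N$ and $a\in\F_q$, let $E_i(a)\in\U$ have the entry $a$ in the positions $(x,x+1)$ with $x\equiv i$, and zeros elsewhere above the diagonal. For $T\subseteq\Z_N$ let $\Lambda_T$ be generated by all $E_i(a)$ with $i\in T$, and put $\Lambda=\Lambda_{\Z_N}$. If $T\ne\Z_N$, then $\Lambda_T$ consists of the matrices in $\U$ whose entry $a_{xy}$, for $x<y$, vanishes unless $x,\dots,y-1$ all lie in $T$ modulo $N$. Thus $\Lambda_T$ is a product of full unitriangular groups, with one factor of $(\ell+1)\times(\ell+1)$ matrices for each maximal cyclic interval of length $\ell$ in $T$. Observe that
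\begin{equation}\label{eq:entry}
\text{the $(i+1,i+t+1)$ entry of $E_{i+1}(a_1)\cdots E_{i+t}(a_t)$ is $a_1\cdots a_t$.}
\end{equation}
In particular, the finite $2$-groups $\Lambda/(\Lambda\cap\U_t)$ have unbounded order. Every chief factor of a $2$-group has order two. Hence, given a \emph{depth} $t_0\ge N$ and any $\nu\ge q^{Nt_0}$, there is a normal subgroup $\Lambda_0$ of $\Lambda$, contained in $\U_{t_0}$, such that $\Gamma=\Lambda/\Lambda_0$ satisfies $\nu\le|\Gamma|<2\nu$.

Let $\Gamma_T$ be the image of $\Lambda_T$ in $\Gamma$. Since $t_0\ge N$, for proper subsets $T,T'$ we have $\Gamma_T\cong\Lambda_T$ and $\Gamma_T\cap\Gamma_{T'}=\Gamma_{T\cap T'}$.

\begin{definition}[Coset hypergraph]
The \emph{coset hypergraph} $K$ is the $N$-partite $N$-graph whose part $V_i$ consists of the left cosets of $\Gamma_{\Z_N-i}$, and whose edges are the sets $\{\gamma\Gamma_{\Z_N-i}:i\in\Z_N\}$ for $\gamma\in\Gamma$.
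\end{definition}

The faces that miss exactly the parts in $T$ correspond to the left cosets of $\Gamma_T$, and $\Gamma$ permutes them transitively. So $|K|=|\Gamma|$, every ridge has degree $q$, and every vertex has degree $q^{\binom N2}$.

Let $\tau$ be a face of a subgraph $B\subseteq K$, and suppose that $\tau$ misses $V_a$ and $V_b$, where $a\neq b$. We write $n_a^B(\tau)$ for the number of $x\in V_a$ such that $\tau+x$ is a face of $B$. The \emph{link} $\LL(\tau;a,b)$ is the bipartite graph with sides
\[
X=\{x\in V_a:\tau+x\text{ is a face of }K\},\qquad Y=\{y\in V_b:\tau+y\text{ is a face of }K\},
\]
in which $xy$ is an edge if $\tau+x+y$ is a face of $K$. If $\tau$ corresponds to a coset of $\Gamma_T$, then $X$, $Y$ and the edges correspond to the cosets of $\Gamma_{T-a}$, $\Gamma_{T-b}$ and $\Gamma_{T-a-b}$ inside it. In particular the link is biregular, and its degrees $D_X,D_Y$ lie between $q$ and $q^{\binom N2}$.

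\begin{lemma}\label{lem:pairs}
Let $\tau$ be a non-empty face missing exactly the parts in $T$. Suppose that $a,b$ lie in one maximal interval $I$ of $T$, and that $a$ is an end of $I$. Then in $\LL(\tau;a,b)$ any two distinct vertices of $X$ have at most $D_X^2/|Y|$ common neighbours.
\end{lemma}

\begin{proof}
Reflecting in the antidiagonal and inverting reverses $I$, so we may assume that $a$ is its first element. The indices $a,b$ cut the factor of $\Gamma_T$ belonging to $I$ into blocks of sizes $1,v,w$. Each coset of $\Gamma_{T-a-b}$ in $\Gamma_T$ has a unique representative
\[
\begin{pmatrix}1&x&z\\0&I_v&y\\0&0&I_w\end{pmatrix}.
\]
Its coset of $\Gamma_{T-a}$ is described by $(x,z-xy)$, and its coset of $\Gamma_{T-b}$ by $(y,z)$. So $(x,z')\in X$ is adjacent to $(y,z)\in Y$ exactly when $z-z'=xy$. Two distinct vertices of $X$ have no common neighbour if they have the same $x$, and otherwise they have $q^{vw-w}$. Finally, $D_X=q^{vw}$ and $|Y|=q^{vw+w}$.
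\end{proof}

The next lemma is a form of the trickling-down theorem~\cite{DJ,Opp}. We write $e(S,S')$ for the number of edges of a link between $S$ and $S'$.

\begin{lemma}[Mixing]\label{lem:mixing}
In every link $\LL$, if $S\subseteq X$ and $S'\subseteq Y$ have densities $\sigma$ and $\sigma'$, then
\[
e(S,S')\le\big(\sigma\sigma'+2q^{-1/2}\sqrt{\sigma\sigma'}\,\big)\,e(\LL).
\]
\end{lemma}

\begin{proof}
Let $P_T$ be the orthogonal projection that averages real functions on $\Gamma$ over left cosets of $\Gamma_T$. Let $\eps_t$ be the maximum of $\langle f,f'\rangle$ over all $T$ of size $t$, distinct $a,b\in T$, and unit vectors with $P_{T-a}f=f$, $P_{T-b}f'=f'$ and $P_Tf=P_Tf'=0$. It suffices to prove that $\eps_t\le2q^{-1/2}$, and to apply this to $\one_S-\sigma$ and $\one_{S'}-\sigma'$, viewed as functions on one coset of $\Gamma_T$. Since $\Gamma_{T-a}$ and $\Gamma_{T-b}$ generate $\Gamma_T$, we have $\eps_t<1$.

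Suppose that $t=2$. If $a,b$ are not consecutive, then the link is complete bipartite. Otherwise it is the graph in the proof of Lemma~\ref{lem:pairs} with $v=w=1$. Its biadjacency matrix $A$ satisfies $AA^{\mathsf T}=qI+J-J'$, where $J$ is the all-ones matrix and $J'$ is block diagonal with all-ones blocks. Hence $\eps_2\le q^{-1/2}$.

For $t\ge3$, take extremal $f,f'$ and a third element $c\in T$. The norms $x,x'$ of $P_{T-c}f$ and $P_{T-c}f'$ are at most $\eps_t$. The definition of $\eps_{t-1}$, for the set $T-c$, applies to $f-P_{T-c}f$ and $f'-P_{T-c}f'$. Therefore
\[
\eps_t\le xx'+\eps_{t-1}\sqrt{(1-x^2)(1-x'^2)}\le xx'+\eps_{t-1}(1-xx')\le\eps_t^2+\eps_{t-1}(1-\eps_t^2).
\]
Subtracting $\eps_t^2$ and dividing by $1-\eps_t$ gives $\eps_t\le\eps_{t-1}(1+\eps_t)$. By induction, $\eps_t\le1/(\sqrt q-t+2)\le2q^{-1/2}$.
\end{proof}

The following property is needed only for Theorem~\ref{thm:induced}. Call a partite hypergraph \emph{$k$-straight} if the following holds for all $i$ and all $1\le t\le k$. Whenever $e_0,\dots,e_t$ are edges such that $e_j$ differs from $e_{j-1}$ exactly in the part $V_{i+j}$, no edge contains both the vertex of $e_0$ in $V_{i+1}$ and the vertex of $e_t$ in $V_{i+t}$.

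\begin{lemma}\label{lem:straight}
If $t_0>k$, then $K$ is $k$-straight.
\end{lemma}

\begin{proof}
A counterexample gives non-zero $a_1,\dots,a_t$ such that the product in \eqref{eq:entry} is congruent modulo $\U_{t_0}$ to $AA'$, for some $A\in\Lambda_{\Z_N-(i+1)}$ and $A'\in\Lambda_{\Z_N-(i+t)}$. Row $i+1$ of $A$ is that of the identity matrix. So the $(i+1,i+t+1)$ entry of $AA'$ equals that of $A'$, which is zero. This contradicts \eqref{eq:entry}.
\end{proof}

\section{Two families of hosts}\label{sec:hosts}

In this section $k$ is a sufficiently large power of two, and $m\ge k^{C_1}$ for a sufficiently large constant $C_1=C_1(r)$. This lets us prescribe the common size of the parts of $K$ up to a factor of two, with depth $t_0=N$.

\subsection{Hiding parts}

The idea here is that a subgraph cannot be sparse in the direction of a hidden part, and that this density spreads to all links.

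\begin{lemma}\label{lem:hidden}
There is a $(k,m)$-host with $O\big(k^{\binom r2+3r^{4/3}}m\big)$ edges.
\end{lemma}

\begin{proof}
Put $u=\lceil r^{1/3}\rceil\ge2$, $w=\lceil r/u\rceil$, $N=r+u$, $q=k$ and $c=(4u)^{-2^N}$. Choose a set $J\subseteq\Z_N$ of size $u$ whose complement consists of $u$ non-empty intervals of length at most $w$. Take a coset hypergraph $K$ whose parts have size between $\mu$ and $2\mu$, where $\mu=4c^{-2}k^{(w+1)^2/4}m$.

Let $G$ be the $r$-graph of faces of $K$ that miss exactly the parts in $J$. Each edge of $G$ lies in $|\Gamma_J|=k^u$ edges of $K$, so $|G|\le2\mu k^{\binom N2-u}$. As
\[
\binom N2-u+\frac{(w+1)^2}4\le\binom r2+\frac54r^{4/3}+r+\frac32r^{2/3}+1\le\binom r2+3r^{4/3},
\]
the bound on $|G|$ and \ref{H2} follow. For $j\notin J$ define $\theta_j$ by $k\theta_j=[\Gamma_{J+j}:\Gamma_J]$. This index is the degree of each ridge of $G$ missing $V_j$. So $\sum_R\theta_R=r|G|/k$, which gives \ref{H1}.

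For \ref{H3}, let $B$ be a $d$-core in $G$ with $d=\log^4k$, and let $\widetilde B$ be the set of the $k^u|B|$ edges of $K$ that contain an edge of $B$. For $j\notin J$, there are at most $|B|/(d\theta_j)$ ridges of $B$ missing $V_j$, and each lies in $k^u\theta_j$ ridges of $K$ missing $V_j$. So $\widetilde B$ has at most $|\widetilde B|/d$ ridges missing $V_j$. For $h\in J$, it has exactly $|\widetilde B|/k$ ridges missing $V_h$. Repeatedly delete all edges through a ridge of the first kind that has degree one, or through a ridge of the second kind that has degree less than $k/(2u)$. We lose at most $(r/d+1/2)|\widetilde B|$ edges. So we end with a non-empty $B'\subseteq\widetilde B$ in which all ridges have degree at least two, and those missing a part in $J$ have degree at least $k/(2u)$.

\begin{claim}\label{cl:spread}
If $h\in J$ and $\tau$ is a non-empty face of $B'$ missing $V_h$, then $n^{B'}_h(\tau)\ge c\,n^K_h(\tau)$.
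\end{claim}

\begin{proof}
Let $I$ be the maximal interval of parts missed by $\tau$ that contains $h$. We prove the inequality by induction on $\ell=|I|$, with $\delta_\ell=2(4u)^{-2^{\ell-1}}\ge c$ in place of $c$. If $\ell=1$ then $n_h^K(\tau)=k$, and extending $\tau$ to a ridge of $B'$ missing $V_h$ shows that $n_h^{B'}(\tau)\ge k/(2u)$.

Otherwise let $a\ne h$ be an end of $I$, and consider $\LL(\tau;a,h)$. Let $S\subseteq X$ and $S'\subseteq Y$ consist of the vertices that extend $\tau$ to a face of $B'$. By induction, $e(S,S')\ge\delta_{\ell-1}|S|D_X$. Each $y\in S'$ has $d_y\ge2$ neighbours in $S$, because $\tau+y$ extends to a ridge of $B'$ missing $V_a$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:pairs},
\[
\frac{e(S,S')^2}{|S'|}\le\sum_{y\in S'}d_y^2\le2\sum_{y\in S'}d_y(d_y-1)\le\frac{2|S|^2D_X^2}{|Y|}.
\]
Hence $|S'|\ge\frac12\delta_{\ell-1}^2|Y|=\delta_\ell|Y|$.
\end{proof}

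Fix $j\notin J$, and let $h,h'\in J$ be the nearest elements of $J$ on either side of $j$. Let $\sigma,\sigma'$ be the proportions of $V_h,V_{h'}$ covered by $B'$, and let $\pi$ be the proportion of edges of $\LL(\emptyset;h,h')$ that are faces of $B'$. Claim~\ref{cl:spread} and Lemma~\ref{lem:mixing} give
\[
c\max\{\sigma,\sigma'\}\le\pi\le\big(\min\{\sigma,\sigma'\}+2k^{-1/2}\big)\max\{\sigma,\sigma'\}.
\]
So $\sigma,\sigma'\ge c/2$ and $\pi\ge c^2/2$. All edges $\tau$ of this link have the same value $n_j^K(\tau)\le k^{(w+1)^2/4}$, and those that are faces of $B'$ have $n_j^{B'}(\tau)\ge1$. Thus, among the faces of $K$ meeting exactly $V_h,V_{h'},V_j$, a proportion of at least $\frac12c^2k^{-(w+1)^2/4}$ are faces of $B'$. All vertices of $V_j$ lie in equally many such faces of $K$, so $B'$ covers at least the same proportion of $V_j$. Hence $B$ has at least $2m$ vertices in $V_j$.
\end{proof}

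\subsection{Random vertex sets}

Eigenvalue bounds for random induced subgraphs, as in~\cite{FHMV}, say nothing about subgraphs of polylogarithmic degree. To control these we use small fingerprints, in the spirit of Kleitman and Winston~\cite{KW}.

\begin{lemma}\label{lem:random}
There is a $(k,m)$-host with at most $4k^{(r-1)^2+1}m$ edges and maximum degree at most $k^{r(r-1)}$. If $m$ is sufficiently large in terms of $k$, it can be chosen to be $k$-straight.
\end{lemma}

\begin{proof}
Put $N=r$, $q=k^2$, $p=1/k$, $\Delta=k^{r(r-1)}$ and $\ell=\lceil12\log\Delta\rceil$. Take a coset hypergraph $K$ with $k^2m\le|V_i|<2k^2m$. Its vertices have degree $\Delta$. If $m$ is large we take depth $t_0>k$, so that all subgraphs of $K$ are $k$-straight by Lemma~\ref{lem:straight}. Let $W_0$ contain each vertex independently with probability $p$.

Consider a link with sides $X,Y$, in either order. For $F\subseteq Y$, let $X_t(F)$ be the set of vertices in $X$ with at least $t$ neighbours in $F$. Call $F$ \emph{linked} if it is connected under the relation of having a common neighbour. Call a linked set \emph{bad} if
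\[
|X_\ell(F)\cap W_0|>2p|X_\ell(F)|+\ell|F|.
\]
A binomial variable $Z$ satisfies $\mathbb Ee^Z\le e^{2\mathbb EZ}$, so a linked set $F$ is bad with probability at most $e^{-\ell|F|}$. Call a vertex \emph{spoiled} if, in some link, it has a neighbour in a bad set. A vertex lies in at most $r2^r\Delta$ links. In each of them it has at most $\Delta$ neighbours, and each neighbour lies in at most $(e\Delta^2)^{j-1}$ linked sets of size $j$. So a vertex is spoiled with probability at most
\[
r2^r\Delta^2\sum_{j\ge1}(e\Delta^2)^{j-1}\Delta^{-12j}\le\Delta^{-3}.
\]
Let $W$ be the set of unspoiled vertices in $W_0$, and let $G=K[W]$, with all weights equal to $1$.

The variance of $|K[W_0]|$ is at most $r\Delta|K|$. By the inequalities of Chebyshev and Markov, with positive probability all of the following hold: $|K[W_0]|=(1\pm\frac14)p^r|K|$; at most $\frac14p^r|K|$ edges of $K$ contain a spoiled vertex; and $W_0$ contains at most $4p^{r-1}|\partial K|=4rp^r|K|/k$ ridges of $K$. Fix such an outcome. Then
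\[
\tfrac12p^r|K|\le|G|\le2p^r|K|\le4k^{(r-1)^2+1}m,
\]
and \ref{H1} and \ref{H2} hold. Moreover, in every link and for \emph{every} $F\subseteq Y$,
\begin{equation}\label{eq:finger}
|X_\ell(F)\cap W|\le2p|X_\ell(F)|+\ell|F|.
\end{equation}
Indeed, the linked components of $F$ have disjoint neighbourhoods, and bad components contribute nothing to the left-hand side.

\begin{claim}\label{cl:model}
In every link, for all $S\subseteq X\cap W$ and $S'\subseteq Y$ there is $S^*\subseteq X$ with $|S^*|\le k|S|$ and
\[
e(S,S')\le8p\,e(S^*,S')+3\ell^3(|S|+|S'|).
\]
\end{claim}

\begin{proof}
Let $2\ell\le t\le\Delta$, and let $F$ contain each vertex of $S'$ independently with probability $2\ell/t$. Call $x\in X$ an \emph{error} if it lies in $X_t(S')\setminus X_\ell(F)$ or in $X_\ell(F)\setminus X_{t/4}(S')$. By Chernoff's bounds, each $x$ is an error with probability at most $e^{-\ell/6}\le\Delta^{-2}$. Only neighbours of $S'$ can be errors, so the expected number of errors is at most $|S'|/\Delta\le|S'|/t$. By \eqref{eq:finger}, the size of $X_t(S')\cap W$ is at most $2p|X_{t/4}(S')|+\ell|F|$ plus the number of errors. Taking expectations,
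\begin{equation}\label{eq:rich}
|X_t(S')\cap W|\le2p|X_{t/4}(S')|+3\ell^2|S'|/t.
\end{equation}

Let $S^*$ consist of the $\min\{k|S|,|X|\}$ vertices of $X$ with the most neighbours in $S'$. For each $t$, either $X_{t/4}(S')\subseteq S^*$, or $X_{t/4}(S')\cap S^*$ has size $k|S|$. In the first case by \eqref{eq:rich}, and in the second case trivially,
\[
|X_t(S')\cap S|\le2p|X_{t/4}(S')\cap S^*|+3\ell^2|S'|/t\qquad(2\ell\le t\le\Delta).
\]
Now sum $|X_t(S')\cap S|$ over the integers $1\le t\le\Delta$, using the bound $|S|$ for $t<2\ell$. This gives $e(S,S')\le2\ell|S|+8p\,e(S^*,S')+3\ell^2(1+\log\Delta)|S'|$.
\end{proof}

Suppose that $S\subseteq X\cap W$ and $S'\subseteq Y\cap W$, and write $|S|=\sigma p|X|$ and $|S'|=\sigma'p|Y|$. Apply Claim~\ref{cl:model}, and apply it again to $S'$ and $S^*$ with the sides exchanged. We obtain sets $S^*,S^{**}$ of densities at most $\sigma,\sigma'$ with
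\[
e(S,S')\le64p^2e(S^*,S^{**})+27\ell^3(|S|+|S'|).
\]
All degrees in the link $\LL$ are at least $k^2$, so $|S|+|S'|\le(\sigma+\sigma')p^2e(\LL)/k$. Together with Lemma~\ref{lem:mixing}, this gives
\begin{equation}\label{eq:sparsemix}
e(S,S')\le64p^2e(\LL)\max\{\sigma,\sigma'\}\big(\min\{\sigma,\sigma'\}+\ell^3/k\big).
\end{equation}

We can now prove \ref{H3}. Let $B$ be a $(\log^4k)$-core in $G$, and put $\delta_j=128^{r-j}\ell^3/k$. We show, by induction on $j=0,\dots,r-1$, that every face $\tau$ of $B$ of size $r-1-j$ satisfies
\[
n_a^B(\tau)\ge\delta_j\,p\,n_a^K(\tau)
\]
for every part $V_a$ that it misses. For $j=0$ the right-hand side is $128^r\ell^3\le\log^4k$. For $j\ge1$, choose another part $V_b$ missed by $\tau$. In $\LL=\LL(\tau;a,b)$, let $S$ and $S'$ consist of the vertices that extend $\tau$ to a face of $B$. Applying the induction hypothesis to each of these extensions gives $e(S,S')\ge\delta_{j-1}p^2e(\LL)\max\{\sigma,\sigma'\}$. By \eqref{eq:sparsemix}, $\sigma\ge\delta_{j-1}/64-\ell^3/k\ge\delta_j$, as required.

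Taking $\tau=\emptyset$, we see that $B$ has more than $|V_a|/k^2\ge m$ vertices in each part $V_a$.
\end{proof}

\section{Tight walks in cores}\label{sec:walks}

The goal of this section is to find a core on which the random tight walk expands, and to show that an expanding walk can avoid its own past. We continue to assume that $k$ is sufficiently large.

\subsection{Expanding cores}

For a subgraph $H$ of a weighted $r$-graph, put
\[
\Psi_d(H)=\sum_{R\in\partial H}\min\{\deg_H(R),d\theta_R\}.
\]

\begin{observation}\label{obs:core}
If $\Psi_d(H)<|H|$, then $H$ contains a $d$-core.
\end{observation}

\begin{proof}
Repeatedly delete all edges through a ridge $R$ of current degree less than $d\theta_R$. Each ridge is used at most once, so at most $\Psi_d(H)$ edges are deleted.
\end{proof}

We extract an expander by an extremal choice, an idea familiar from the work of Koml\'os and Szemer\'edi~\cite{KS}.

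\begin{lemma}\label{lem:extract}
Let $G$ be a $(k,m)$-host, let $d\ge\log^4k$, and put $\eta=1/(16r^2\log k)$. Every $H\subseteq G$ with $|H|\ge32rd|G|/k$ contains a $d$-core $B$ such that, for every partition $B=B'\cup B''$ with $|B'|\le|B''|$,
\begin{equation}\label{eq:cut}
\sum_{R\in\partial B}\min\{\deg_{B'}(R),\deg_{B''}(R)\}\ge\eta|B'|/2.
\end{equation}
\end{lemma}

\begin{proof}
Write $\Psi=\Psi_d$. By Observation~\ref{obs:core} and \ref{H3}, every subgraph $A$ with $\Psi(A)<|A|$ has more than $m$ edges. By \ref{H1}, $\Psi(H)\le|H|/4$. Among the subgraphs of $H$ with at least $m$ edges, choose $B$ to minimise $\Psi(B)/|B|+\eta\log(|B|/m)$. Comparing with $H$ and using \ref{H2}, we get $\psi:=\Psi(B)/|B|\le1/2$. Every non-empty $A\subseteq B$ either has $\Psi(A)\ge|A|$ or was a candidate for $B$, so
\begin{equation}\label{eq:min}
\Psi(A)\ge|A|\min\big\{1,\ \psi+\eta\log(|B|/|A|)\big\}\ge\psi|A|.
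\end{equation}
Suppose that a ridge $R$ of $B$ has degree $b<d\theta_R$. Then $b\le\Psi(B)<|B|$, and deleting the edges through $R$ leaves a non-empty $A$ with $\Psi(A)\le\psi|B|-b<\psi|A|$. This contradicts \eqref{eq:min}, so $B$ is a $d$-core.

For a partition as in the statement, \eqref{eq:min} gives $\Psi(B')+\Psi(B'')-\Psi(B)\ge\eta|B'|\log2$. Each ridge $R$ contributes at most $\min\{\deg_{B'}(R),\deg_{B''}(R)\}$ to the left-hand side, and \eqref{eq:cut} follows.
\end{proof}

\begin{definition}[The random tight walk]
The \emph{random tight walk} on $B$ is the Markov chain on $\St=B\times\Z_r$ that moves from $(e,i-1)$ to $(e',i)$, where $e'$ is a uniformly random edge of $B$ containing $e\setminus V_i$. The \emph{newest} and \emph{oldest} vertices of a state $(e,i)$ are the vertices of $e$ in $V_i$ and $V_{i+1}$, respectively.
\end{definition}

The transition matrix $M$ of this chain is doubly stochastic. From now on, inner products and norms are taken with respect to counting measure, and $\|\cdot\|$ is the $\ell_2$-norm.

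\begin{lemma}\label{lem:gap}
Let $B$ be as in Lemma~\ref{lem:extract}. If $f\colon\St\to[0,\infty)$ has $|\supp f|\le|B|/2$, then $\langle f,Mf\rangle\le(1-\log^{-3}k)\|f\|^2$.
\end{lemma}

\begin{proof}
Put $\D(f)=\sum_{x,y}M(x,y)|f(x)-f(y)|$ and $f_i=f(\cdot,i)$. For functions $\phi,\phi'$ on $B$, let
\[
\D_i(\phi,\phi')=\sum_R\frac1{\deg_B(R)}\sum_{e,e'\supseteq R}|\phi(e)-\phi'(e')|,
\]
where $R$ runs over the ridges of $B$ missing $V_i$. Then $\D(f)=\sum_i\D_i(f_{i-1},f_i)$. Average the inequality
\[
|\phi(e)-\phi'(e)|\le|\phi(e)-\phi'(e')|+|\phi'(e')-\phi(e'')|+|\phi(e'')-\phi'(e)|
\]
over $e',e''\supseteq e\setminus V_i$ and sum over $e$, to get $\|\phi-\phi'\|_1\le3\D_i(\phi,\phi')$. It follows that $\|f_i-f_j\|_1\le3\D(f)$ for all $i,j$. Hence $\D_i(f_j,f_j)\le\D_i(f_{i-1},f_i)+6\D(f)$, and so $\sum_i\D_i(f_j,f_j)\le7r\D(f)$.

Suppose first that $f$ is an indicator function. Choose $j$ so that $B'=\supp f_j$ is largest, and put $B''=B\setminus B'$. Then $\|f\|_1/r\le|B'|\le|B|/2$, and by \eqref{eq:cut},
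\[
\sum_i\D_i(f_j,f_j)=\sum_{R\in\partial B}\frac{2\deg_{B'}(R)\deg_{B''}(R)}{\deg_B(R)}\ge\eta|B'|/2.
\]
Thus $\D(f)\ge\kappa\|f\|_1$, where $\kappa=\eta/(14r^2)$.

For general $f$ we finish as in the proof of Cheeger's inequality. Integrating over the level sets of $f^2$ gives $\D(f^2)\ge\kappa\|f\|^2$, while the Cauchy--Schwarz inequality gives $\D(f^2)^2\le8\|f\|^2(\|f\|^2-\langle f,Mf\rangle)$. Finally, $\kappa^2/8\ge\log^{-3}k$.
\end{proof}

\subsection{Self-avoiding trajectories}

A \emph{trajectory} of a Markov chain is a sequence of states in which every step has positive probability. In the next lemma, visiting a state $x$ forbids a set $F(x)$ for the rest of the trajectory. Steering away from places that are close to being blocked is also the strategy of Gir\~ao and Hurley~\cite{GH} for induced trees. Here we measure that closeness by a real-valued potential.

\begin{lemma}\label{lem:avoid}
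Let $M$ be a doubly stochastic matrix on a finite set $\St$, and let $F(x)\subseteq\St$ have size at most $D$ for each $x\in\St$. Let $0<\lambda\le1$, and let $g\ge2/\lambda$ be an integer with $(1+\lambda/4)^g\ge32g^3\sqrt D$. Suppose that, for some $Q$ and $n$,
\begin{enumerate}[label=\rm(\alph*)]
\item\label{a} $\langle f,Mf\rangle\le(1-\lambda)\|f\|^2$ whenever $f\ge0$ and $|\supp f|\le Q$;
\item\label{b} every union of at most $n$ of the sets $F(x)$ has size at most $2^{-10}g^{-4}Q$;
\item\label{c} $(M^t\one_{F(x)})(x)\le1/(24g^2)$ for all $x\in\St$ and $1\le t\le g$.
\end{enumerate}
Then there is a trajectory $x_1,\dots,x_n$ with $x_j\notin F(x_i)$ for all $i<j$.
\end{lemma}

\begin{proof}
Put $\rho=1+1/g$ and $\zeta=1+\lambda/4$, so that $\rho\zeta(1-\lambda)\le1-\lambda/4\le1-1/(2g)$. Taking an inner product with $f$ and using \ref{a}, we see that
\begin{equation}\label{eq:resolvent}
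\text{if }\ 0\le f\le b+\rho\zeta Mf\ \text{ and }\ |\supp f|\le Q,\ \text{ then }\ \|f\|\le2g\|b\|.
\end{equation}

For a set $U\subseteq\St$ of size at most $2^{-10}g^{-4}Q$, we construct a \emph{potential} $\phi_U$ with
\begin{equation}\label{eq:potential}
\phi_U=\max\Big\{0,\ \one_U-\tfrac1{8g}+\rho M\phi_U\Big\}.
\end{equation}
Start from $\phi^0=0$ and iterate the right-hand side, obtaining an increasing sequence $\phi^t$. We claim that $|\supp\phi^t|\le Q$ and $\|\phi^t\|\le2g\sqrt{|U|}$ for all $t$. Suppose that this holds for $t$. The function $\one_U+\rho M\phi^t$ has norm at most $(2g+3)\sqrt{|U|}\le4g\sqrt{|U|}$, and it exceeds $1/(8g)$ on the support of $\phi^{t+1}$. So this support has size at most $2^{10}g^4|U|\le Q$. As $\phi^{t+1}\le\one_U+\rho M\phi^{t+1}$, the bound on the norm follows from \eqref{eq:resolvent}. The limit $\phi_U$ therefore exists. It satisfies \eqref{eq:potential}, has support of size at most $Q$, and is increasing in $U$.

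\begin{claim}\label{cl:increment}
If $U'=U\cup F(x)$ has size at most $2^{-10}g^{-4}Q$, then $(M\phi_{U'})(x)\le(M\phi_U)(x)+1/(4g)$.
\end{claim}

\begin{proof}
The function $\omega=\phi_{U'}-\phi_U$ is non-negative and has support of size at most $Q$. By \eqref{eq:potential}, $\omega\le\one_{F(x)}+\rho M\omega$, so $\|\omega\|\le2g\sqrt D$ by \eqref{eq:resolvent}. Let $A$ be obtained from $\rho M$ by setting the rows outside $\supp\omega$ to zero. Then $\omega\le\one_{F(x)}+A\omega$, and iterating gives
\[
\omega\le\sum_{t=0}^{g-1}\rho^tM^t\one_{F(x)}+A^g\omega.
\]
The function $f=\sum_{t=0}^g(\zeta A)^t\omega$ has the same support as $\omega$ and satisfies $f\le\omega+\rho\zeta Mf$. By \eqref{eq:resolvent}, $\|f\|\le4g^2\sqrt D$. So every entry of $A^g\omega$ is at most $4g^2\sqrt D\,\zeta^{-g}\le1/(8g)$. Using \ref{c} and $\rho^g\le3$, we get $(M\omega)(x)\le3g/(24g^2)+1/(8g)=1/(4g)$.
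\end{proof}

We now choose the trajectory. Writing $U_j=F(x_1)\cup\dots\cup F(x_j)$, we maintain the inequality $\phi_{U_{j-1}}(x_j)\le1/2$. By \eqref{eq:potential}, this implies that $x_j\notin U_{j-1}$. Any $x_1$ will do, because $\phi_\emptyset=0$. Given $x_j$, equation \eqref{eq:potential} shows that
\[
(M\phi_{U_{j-1}})(x_j)\le\frac{1/2+1/(8g)}{1+1/g}\le\frac12-\frac1{4g}.
\]
By \ref{b} and Claim~\ref{cl:increment}, $(M\phi_{U_j})(x_j)\le1/2$. So there is a state $x_{j+1}$ with $M(x_j,x_{j+1})>0$ and $\phi_{U_j}(x_{j+1})\le1/2$.
\end{proof}

\section{Proof of the upper bounds}\label{sec:upper}

Both upper bounds follow from the next statement.

\begin{proposition}\label{prop:main}
Let $k$ be sufficiently large, let $G$ be a $(k,m)$-host, and let $H\subseteq G$ have at least $|G|(\log k)^{26}/k$ edges.
\begin{enumerate}[label=\rm(\roman*)]
\item\label{i} $H$ contains a copy of $P_m^{(r)}$.
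\item\label{ii} If $G$ is $k$-straight with maximum degree at most $\Delta$, and $r\Delta n\le m$, then $H$ contains a copy of $P_n^{(r)}$ that is induced in $G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $d_0=\log^4k$ and $d=\log^{25}k$, and let $B\subseteq H$ be the $d$-core given by Lemma~\ref{lem:extract}. We apply Lemma~\ref{lem:avoid} to the random tight walk on $B$, with $\lambda=\log^{-3}k$, $g=\lceil\log^5k\rceil$ and $Q=|B|/2$. For \ref{i}, take $n=m$, and let $F(x)$ be the set of states whose newest vertex is the oldest vertex of $x$. For \ref{ii}, let $F(x)$ be the set of states whose newest vertex lies in a common edge of $G$ with the oldest vertex of $x$. In both cases \ref{H2} allows $D=k^{O(1)}$, so the conditions on $g$ hold. Condition \ref{a} is Lemma~\ref{lem:gap}.

For \ref{b}, note that the newest vertices of the states in any $n$ of the sets $F(x)$ form a set $Z$ of at most $m$ vertices. Let $B_i$ be the set of edges of $B$ that meet $Z\cap V_i$. By \ref{H3}, $B_i$ contains no $d_0$-core. So Observation~\ref{obs:core} gives
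\[
|B_i|\le\Psi_{d_0}(B_i)\le d_0\sum_{R\in\partial B}\theta_R\le\frac{d_0}d\sum_{R\in\partial B}\deg_B(R)=\frac{r|B|}{\log^{21}k}.
\]
The union of the $n$ sets has size at most $\sum_i|B_i|\le2^{-10}g^{-4}Q$, as required.

For \ref{c}, recall that each step chooses the newest vertex uniformly from at least $d$ options. In case \ref{i}, the walk is therefore in $F(x)$ at a given time $t\ge1$ with probability at most $1/d$. In case \ref{ii}, by straightness, the walk started at $x$ can be in $F(x)$ at a time $1\le t\le g$ only if some step left the edge unchanged. This has probability at most $g/d$. Both bounds are less than $1/(24g^2)$.

Let $x_1,\dots,x_n$ be the resulting trajectory. There are vertices $w_1,\dots,w_{n+r-1}$, running cyclically through the parts, such that $x_j$ has edge $\{w_j,\dots,w_{j+r-1}\}$, oldest vertex $w_j$ and newest vertex $w_{j+r-1}$. If $0<j-i<r$, then $w_i$ and $w_j$ lie in different parts. If $j-i\ge r$, then $x_{j-r+1}\notin F(x_i)$, so $w_i\ne w_j$. Hence $w_1\dots w_n$ is a tight path in $H$. In case \ref{ii}, no edge of $G$ contains $w_i$ and $w_j$ when $j-i\ge r$, so this path is induced.
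\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:upper} and~\ref{thm:induced}]
Let $k$ be the least power of two that is large enough for the preceding results and satisfies $k\ge s\log^{26}k$. Then $k=O(s\log^{26}s)$. In every $s$-colouring of a $(k,m)$-host, the most popular colour satisfies the hypothesis of Proposition~\ref{prop:main}.

For Theorem~\ref{thm:upper}, take $m=n$, which is at least $k^{C_1}$ if $C$ is large. Lemmas~\ref{lem:hidden} and~\ref{lem:random} provide a $(k,n)$-host with $O(k^{\alpha_r}n)$ edges, and we apply Proposition~\ref{prop:main}\,\ref{i}.

For Theorem~\ref{thm:induced}, take $m=rk^{r(r-1)}n$. Lemma~\ref{lem:random} provides a $k$-straight host with $O(k^{2r^2-3r+2}n)=O(s^{2r^2}n)$ edges, and we apply Proposition~\ref{prop:main}\,\ref{ii}.
\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

Write $\beta=\beta_r$. The main step is the following lemma. Its proof uses correlated sampling~\cite{KT,Hol}, and the labels play the role of the conditional copies used to prove information inequalities~\cite{ZY}.

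\begin{lemma}\label{lem:pathfree}
Let $\Delta\ge1$. Every $r$-graph $H$ with maximum degree at most $\Delta$ has a subgraph with $\Omega(\Delta^{-1/\beta}|H|)$ edges that contains no tight path on $r(\Delta+1)$ or more vertices.
\end{lemma}

\begin{proof}
After discarding all but a constant proportion of the edges, we may assume that $H$ is $r$-partite with parts $V_1,\dots,V_r$. A tight path on at least $r(\Delta+1)$ vertices then has more than $\Delta$ vertices in each part.

For an edge $x=(x_1,\dots,x_r)$ and $A\subseteq[r]$, let $x_A=\{x_j:j\in A\}$. For $A\ne\emptyset$, $i\notin A$ and $z\in V_i$, put
\[
p(z\mid x_A)=\frac{\deg_H(x_A+z)}{\deg_H(x_A)},\qquad p_{i,A}(x)=p(x_i\mid x_A).
\]
Thus $p(\cdot\mid x_A)$ is a probability distribution on $V_i$. Let $\eps=1/(2r3^r)$ and $L=(\Delta/\eps^r)^{1/\beta}$. We call an edge $x$
\begin{itemize}
\item \emph{typical} if $p_{i,A}(x)\ge\eps p_{i,A'}(x)$ whenever $\emptyset\ne A'\subseteq A$ and $i\notin A$;
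\item \emph{$i$-light} if $p_{i,[r]-i}(x)\ge1/L$;
\item \emph{$(i,A)$-good}, where $|A|\ge2$ and $i\notin A$, if $p_{i,A-j}(x)\ge p_{i,A}(x)/L$ for all $j\in A$.
\end{itemize}
Fix $i,A,A'$ and $x_A$. The vertices $z\in V_i$ with $p(z\mid x_A)<\eps p(z\mid x_{A'})$ have total $p(\cdot\mid x_A)$-measure at most $\eps$. There are at most $r3^r$ triples $(i,A,A')$, so at least half of the edges are typical.

\begin{claim}
Every typical edge is $i$-light for some $i$, or $(i,A)$-good for some $i$ and $A$.
\end{claim}

\begin{proof}
Suppose that $x$ is a counterexample. For each $i$, start from $[r]-i$ and remove one element at a time, using the failure of goodness. This orders $[r]-i$ as $j_1,\dots,j_{r-1}$ so that
\[
p_{i,\{j_t,\dots,j_{r-1}\}}(x)<L^{-t}\qquad(1\le t\le r-1).
\]
For non-empty $A\subseteq[r]-i$, let $t(i,A)$ be the least $t$ with $j_t\in A$. As $x$ is typical, $p_{i,A}(x)<\eps^{-1}L^{-t(i,A)}$.

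Let $\pi$ be a uniformly random permutation of $[r]$, and put $A_a=\{\pi(1),\dots,\pi(a)\}$. Given $\pi(a+1)$, the set $A_a$ is a uniformly random $a$-subset of the other $r-1$ indices. So $t(\pi(a+1),A_a)$ has mean $r/(a+1)$. These numbers are integers, and hence for some $\pi$ their sum over $1\le a\le r-1$ is at least $\beta$. For this $\pi$ the product below telescopes, and
\[
\frac1\Delta\le\frac1{\deg_H(\{x_{\pi(1)}\})}=\prod_{a=1}^{r-1}p_{\pi(a+1),A_a}(x)<\eps^{1-r}L^{-\beta}=\frac\eps\Delta,
\]
a contradiction.
\end{proof}

Suppose first that, for some $i$, a constant proportion of the edges are $i$-light. Their ridges missing $V_i$ have degree at most $L$. Keep one edge through each such ridge, so that $\Omega(|H|/L)$ edges are kept. Two kept edges that share $r-1$ vertices have the same vertex in $V_i$. So a tight path of kept edges has only one vertex in $V_i$, and we are done.

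Otherwise, for some $i$ and $A$, a constant proportion of the edges are $(i,A)$-good. Let $(z_t,\xi_t)$, for $t\ge1$, be independent uniformly random points of $V_i\times[0,1]$. Give each face $y$ of the form $x_{A-j}$, with $j\in A$, the \emph{label} $z_t$, where $t$ is least with $\xi_t<p(z_t\mid y)$. Keep an edge $x$ if its faces $x_{A-j}$ all have the same label. By considering the first $t$ at which one of these faces is labelled, we see that $x$ is kept with probability at least
\[
\frac{\sum_z\min_jp(z\mid x_{A-j})}{\sum_z\max_jp(z\mid x_{A-j})}\ge\frac1r\sum_z\min_jp(z\mid x_{A-j}).
\]
Whether an edge is $(i,A)$-good depends only on its vertices in $A+i$. So the last sum is at least $1/L$ times the proportion of good edges among those containing $x_A$. Summing over $x$, the expected number of kept edges is at least $1/(rL)$ times the number of good edges. Fix an outcome with $\Omega(|H|/L)$ kept edges.

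Two kept edges that share $r-1$ vertices share one of the faces $x_{A-j}$, and so have the same label. Thus all edges of a tight path of kept edges have a common label $z$. Fix distinct $j,j'\in A$. Each edge $x$ of the path has $p(z\mid x_{A-j'})>0$, so $x_j$ and $z$ lie in a common edge of $H$. Hence the path has at most $\Delta$ vertices in $V_j$.
\end{proof}

To deduce the theorem, we alternate between removing vertices of high degree and removing path-free subgraphs, as Beke, Li and Sahasrabudhe~\cite{BLS} do for graphs.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $1\le t\le s$, and let $G$ be an $r$-graph with at most $t^{\beta+1}n$ edges. We colour $G$ with $O(t)$ colours and no monochromatic $P_n^{(r)}$. Taking $t$ to be a small constant multiple of $s$ then proves the theorem, as for bounded $s$ the trivial bound $n-r+1$ suffices.

Put $t_j=2^{-j/(\beta+1)}t$. At the start of stage $j\ge0$, at most $t_j^{\beta+1}n$ edges are uncoloured. Suppose that $t_j\ge1$. At most $rt_jn$ vertices lie in more than $t_j^\beta$ uncoloured edges. Split them into $O(t_j)$ groups, each with fewer than $\lfloor n/r\rfloor$ vertices. For each group in turn, give a new colour to the uncoloured edges that meet it. These colours contain no $P_n^{(r)}$, because $P_n^{(r)}$ has $\lfloor n/r\rfloor$ disjoint edges.

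The remaining edges have maximum degree at most $t_j^\beta$, and $n\ge r(t_j^\beta+1)$. By Lemma~\ref{lem:pathfree}, one new colour can be given to a proportion $\Omega(1/t_j)$ of them without creating $P_n^{(r)}$. After $O(t_j)$ repetitions at most half of them remain, which completes the stage.

Once $t_j<1$, fewer than $n$ edges are left. We split these into two colour classes with fewer than $n-r+1$ edges each. In total we have used $2+\sum_jO(t_j)=O(t)$ colours.
\end{proof}

\section{Conclusion}\label{sec:conc}

We have shown that $\rhat_s(P_n^{(r)})/n$ lies between two powers of $s$, but we have not determined the exponent. If a coset hypergraph with $q\approx s$ and parts of size about $sn$ were already a Ramsey hypergraph for $P_n^{(r)}$, the exponent would be at most $\binom r2+1$. This value is correct for graphs, agrees with Theorem~\ref{thm:lower} when $r=3$, and has the same leading term as $\alpha_r$.

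\begin{question}
Is $\rhat_s(P_n^{(r)})=s^{\binom r2+1+o(1)}n$ for fixed $r$, as $s\to\infty$ with $n$ large in terms of $s$?
\end{question}

For $r=3$ only the upper bound is in doubt. For large $r$ the main gap is between $r\log r$ and $r^2$. The proof of Lemma~\ref{lem:pathfree} orders the other parts separately for each part $V_i$, and uses no relation between these orderings. Finding such a relation might answer the following weaker question.

\begin{question}
Is there an absolute constant $c>0$ such that $\rhat_s(P_n^{(r)})\ge s^{cr^2}n$ for every $r$, whenever $s$ is large in terms of $r$ and $n$ is large in terms of $s$?
\end{question}

\end{document}
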